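\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[On Supersonic Mass Shells and Quantum Friction]{On Supersonic Mass Shells and Quantum Friction for Polaron Models at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

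\begin{abstract}
We study a quantum particle in $\R^d$ coupled to a gapless Bose field whose long waves travel with speed $c \geq 0$. The Hamiltonian is
$$
H = \tfrac12 p^2 + \dG(\omega) + \phi(\rho_x),
$$
and the coupling may have any strength. For $d \geq 2$ we show that supersonic mass shells do not exist: at almost every total momentum, each eigenvector of the fiber Hamiltonian, embedded or not, has speed at most $c$. The earlier work of De Roeck, Fr\"ohlich and Pizzo on this problem required weak coupling and eigenvectors that are differentiable in the momentum.

Our second result is dynamical. If the field extends in at least one direction in which the particle does not move, then every initial state has asymptotic speed at most $c$. In particular, the asymptotic velocity vanishes in the quantized friction model of Bruneau and De Bi\`evre. Lastly, we confine all mass shells of the massless Nelson model to an explicit layer above the bottom of the energy-momentum spectrum.
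\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns a quantum particle that moves in $\R^d$ and is linearly coupled to a Bose field without energy gap. We write boson momenta as $k=(\xi,\eta) \in \R^d \times \R^m$. In the standard situation $m=0$ and $k = \xi$. For $m \geq 1$, the field has $m$ further directions in which the particle does not move. Let $\Fc$ be the symmetric Fock space over $L^2(\R^{d+m})$. The dynamics on $L^2(\R^d) \otimes \Fc$ is generated by
\be \tag{P} \label{eq:P}
H = \tfrac12 p^2 + H_f + \phi(\rho_x), \qquad \rho_x(k) = e^{-i \xi \cdot x} \rho(k).
\ee
Here $p = -i\nabla_x$, the field energy is $H_f = \dG(\omega)$, and $\phi(f) = a(f) + a^*(f)$ with $a(f) = \int \overline{f(k)} a(k)\,dk$. The coupling constant is absorbed into $\rho$. The following conditions are in force throughout.

\begin{assum} \label{assum}
There is $r_0>0$ such that the following holds.
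\begin{enumerate}
\item[(i)] The dispersion relation is of one of two types.
\begin{enumerate}
\item[(a)] $\omega(k) = \Omega(|k|)$, where $\Omega \in C^1([0,\infty))$, $\Omega(0)=0$, $\Omega>0$ on $(0,\infty)$ and $\Omega'>0$ on $(0,r_0)$. We set $c = \Omega'(0)$.
\item[(b)] $m \geq 1$ and $\omega(k) = |\eta|$. We set $c=0$.
\end{enumerate}
\item[(ii)] The functions $\rho$ and $\omega^{-1/2}\rho$ belong to $L^2(\R^{d+m})$.
\item[(iii)] $\rho$ is continuous and has no zeros on $\{0<|\xi|<r_0, \ 0<|\eta|<r_0\}$. For $m=0$, the condition on $\eta$ is dropped.
\end{enumerate}
\end{assum}

Type (a) includes the massless Nelson model $\Omega(r)=r$, the Bogoliubov--Fr\"ohlich model $\Omega(r) = r\sqrt{c^2+r^2}$ of an impurity in a condensate, and the ideal Bose gas $\Omega(r)=r^2$, all with an ultraviolet cutoff. Type (b) is the friction model of \cite{BD,DFS}. We call $c$ the speed of sound in every case.

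By (ii) and the Kato--Rellich theorem, $H$ is self-adjoint on $D(p^2) \cap D(H_f)$ and bounded below. The total momentum $p+P_f$, with $P_f = \dG(\xi)$, is conserved. Accordingly, $H$ is unitarily equivalent to the direct integral over $P \in \R^d$ of the operators
\be \label{eq:fiber}
H(P) = \tfrac12 (P-P_f)^2 + H_f + \phi(\rho),
\ee
which are self-adjoint on the common domain $\Dc = D(P_f^2) \cap D(H_f) \subset \Fc$. An eigenvector of $H(P)$ describes a dressed particle that travels without radiating. If $H(P)\psi=\lambda\psi$ and $\|\psi\|=1$, its {\em velocity} is
\be \label{def:v}
v(P,\psi) = \langle \psi, (P-P_f)\psi \rangle \in \R^d.
\ee
A {\em mass shell} is a branch $P \mapsto \lambda(P)$ of eigenvalues over a set of positive measure. Without coupling there is the bare shell $\lambda = \frac12 P^2$, on which every velocity occurs.

Cherenkov's effect and Landau's criterion suggest that, once the coupling is switched on, no speed above $c$ can be sustained. To our knowledge, the published results in this direction for \eqref{eq:P} either assume weak coupling or concern only the bottom of the spectrum. We prove the following at every coupling.
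\begin{itemize}
\item For $m=0$ and $d \geq 2$, there is no mass shell with speed $|v|>c$.
\item For $m \geq 1$, no state whatsoever has asymptotic speed larger than $c$.
\end{itemize}

\subsection{Non-Existence of Mass Shells with $|v|>c$}
We begin with the standard situation.

\begin{thm} \label{thm:shell}
Let $m=0$ and $d \geq 2$. There is a set $\Nc \subset \R^d$ of Lebesgue measure zero such that
$$
|v(P,\psi)| \leq c
$$
for every $P \notin \Nc$ and every normalized eigenvector $\psi$ of $H(P)$.

Moreover, let $\lambda$ be a real function on an open subset of $\R^d$. Let $M$ be the set of those $P$ at which $\lambda$ is differentiable and $\lambda(P)$ is an eigenvalue of $H(P)$. Then $|\nabla \lambda| \leq c$ almost everywhere on $M$.
\end{thm}

\begin{remark}
The closest earlier work is by De Roeck, Fr\"ohlich and Pizzo \cite{DFP}. For the massless Nelson model they showed that the embedded part of the bare shell dissolves, and that a mass shell can only survive near the boundary of the spectrum. They assumed that the coupling is small and that the eigenvectors are differentiable in $P$. Theorem \ref{thm:shell} needs neither hypothesis, and it also covers the region near the boundary. For massive bosons at weak coupling, see \cite{DS}. The classical counterpart of the theorem can be found in \cite{EFGSS}.
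\end{remark}

\begin{remark}
For the ground state energy $E(P) = \inf \sigma(H(P))$, the bound $|\nabla E| \leq c$ is a well-known consequence of the inequality $E(P) \leq E(P-k)+\omega(k)$. This argument says nothing about embedded eigenvalues, which are the subject of Theorem \ref{thm:shell}. Results on the existence of ground states are given in \cite{Fr,HHS,HL}. For the Fr\"ohlich polaron, whose phonons have a gap, Schmidt \cite{Sch} recently showed at all couplings that the ground state branch ends at a finite momentum.
\end{remark}

\begin{remark}
Some coupling to soft modes, as in Assumption \ref{assum} (iii), is necessary. Let $\Omega(r)=r$ and let $\rho$ vanish for $|k|<\kappa$, where $0<\kappa \leq 1$. On the Fock space over $\{|k| \geq \kappa\}$, the uncoupled eigenvalue $\frac12P^2$ is simple and isolated for $1<|P|<1+\kappa/2$. At weak coupling, analytic perturbation theory then produces a supersonic mass shell.
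\end{remark}

\begin{remark}
We do not know whether $\Nc$ can be taken empty. However, a null set of total momenta carries no state in $L^2(\R^d) \otimes \Fc$.
\end{remark}

The proof starts from an idea of Bellazzini, Georgiev, Lenzmann and Visciglia \cite{BGLV}, who excluded superluminal solitary waves for half-wave equations. The natural virial argument for that problem commutes the equation with $x$, and so requires spatial decay that is not available. They compared the wave with its image under the unitary boost $e^{ia\cdot x}$ instead, in the spirit of Weidmann \cite{W}.

The same obstacle appears here. In the fiber representation $x$ acts as $i\nabla_P$, so differentiability of the eigenvectors in $P$ is a decay hypothesis. The boost $e^{ia\cdot x}$ merely shifts $P$. Comparing two eigenvectors at a finite distance gives the exact identity
\be \label{eq:intro}
(\lambda(P)-\lambda(Q)) \langle \psi_Q, \psi_P \rangle = (P-Q) \cdot \big\langle \psi_Q, \big(\tfrac12(P+Q) - P_f\big)\psi_P \big\rangle .
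\ee
It shows that all eigenvalues lie on countably many Lipschitz graphs, defined over compact sets $U$ that may have empty interior.

In contrast to \cite{BGLV}, this alone gives no contradiction, because $P-P_f$ is unbounded. We therefore count the pairs $(P,Q) \in U \times U$ for which the emission of one boson conserves energy up to an error $\eps$. Finiteness of the field energy forces these pairs to have measure $O(\eps^2)$. On a supersonic graph with $|U|>0$, a density argument of Steinhaus type shows that their measure is at least a multiple of $\eps$.

\subsection{Quantum Friction for Arbitrary Initial States}
When $m \geq 1$, the speed limit holds for the full time evolution.

\begin{thm} \label{thm:friction}
Let $m \geq 1$ and $d \geq 1$. Then, for every $\Psi \in L^2(\R^d) \otimes \Fc$ and every $\eps>0$,
$$
\lim_{t \to +\infty} \big\| \one_{\{|x| \geq (c+\eps)t\}} \, e^{-itH} \Psi \big\| = 0 .
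$$
\end{thm}

\begin{remark}
Take $m=3$, $\omega=|\eta|$ and $\rho = g \widehat{\rho}_1(\xi) |\eta|^\mu \widehat{\rho}_2(\eta)$. Here $g \neq 0$, $\mu>-1$, and $\rho_1,\rho_2$ are Schwartz functions with non-zero integrals. This is the quantized version of the friction model of Bruneau and De Bi\`evre \cite{BD}. De Bi\`evre, Faupin and Schubnel \cite{DFS} proved the instability of its bare mass shell at weak coupling; see also Duerinckx and Shirley \cite{DS}. These are spectral results, and they leave open whether the particle loses its velocity in the long run. Theorem \ref{thm:friction} shows that $x/t \to 0$ in probability, for all states and all $g \neq 0$. We do not claim that the distance traveled stays bounded.
\end{remark}

\begin{remark}
Dispersion relations of type (a) with $m \geq 1$ describe, for instance, an impurity confined to a plane or a line inside a three-dimensional condensate. For a classical particle with $m=0$, deceleration to the speed of sound was proved in \cite{FG} for suitable data. We do not prove Theorem \ref{thm:friction} for $m=0$.
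\end{remark}

The proof again avoids $x$ in favor of finite boosts. We consider the vector-valued function $s \mapsto e^{isH} e^{-i\xi\cdot x} e^{-isH}\Psi$. By a virial identity, its mean frequency is $\xi \cdot v - \frac12|\xi|^2$, where $v$ is the mean velocity. Frequencies between $\omega(\xi,0)$ and a fixed threshold are radiated into the field. Since the radiated energy is finite, they carry no weight in the long-time average. Letting $\xi \to 0$ at the very end gives $|v| \leq c$. Finiteness of the radiated energy is a familiar tool for classical particles; see \cite{KSK}.

\subsection{On the Location of the Remaining Mass Shells}
We return to $m=0$ and consider the massless Nelson model in $\R^3$. Without coupling, the bottom of the spectrum of $H(P)$ is
$$
E_0(P) = \max_{|u| \leq 1} \big( u \cdot P - \tfrac12 |u|^2 \big).
$$
It equals $\frac12P^2$ for $|P| \leq 1$ and $|P|-\frac12$ for $|P| \geq 1$.

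\begin{thm} \label{thm:layer}
Let $d=3$, $m=0$ and $\omega(k)=|k|$. Suppose that $\rho$ is radial and $C^1$ away from the origin, and that $\tilde\rho = \frac32 \rho + k \cdot \nabla \rho$ also satisfies Assumption \ref{assum} (ii). Put
$$
G = \int_{\R^3} \frac{|\rho|^2+|\tilde\rho|^2}{|k|}\,dk, \qquad \Delta(P) = G \log \Big( 3 + \frac{2|P|}{G} \Big).
$$
If $P \notin \Nc$ and $H(P)\psi=\lambda\psi$ with $\|\psi\|=1$, then
$$
E_0(P) - 2\Delta(P) \leq E(P) \leq \lambda \leq E_0(P) + 9\Delta(P) - \tfrac12 |v(P,\psi)-\nabla E_0(P)|^2 .
$$
In particular, $H(P)$ has no eigenvalue above $E(P)+11\Delta(P)$.
\end{thm}

The proof is deferred to Appendix \ref{app:layer}.

\begin{remark}
For $\rho = g\rho_0$ and $g \to 0$, we have $\Delta(P) = O(g^2 \log (1/|g|))$, locally uniformly in $P$. For $|P|>1$, the bare shell lies at height $\frac12(|P|-1)^2$ above $E_0(P)$. Hence Theorem \ref{thm:layer} yields the conclusion of \cite{DFP}, with an explicit width and without the differentiability hypothesis. We do not exclude embedded eigenvalues with $|v| \leq 1$ inside the layer.
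\end{remark}

\section{Non-Existence of Mass Shells with $|v|>c$}

In this section we prove Theorem \ref{thm:shell}, so that $m=0$ and $d \geq 2$. Scalar products are antilinear in the first argument, and $|A|$ is the Lebesgue measure of a set $A$. With the norm
$$
\|\psi\|_\Dc = \|(1+P_f^2+H_f)\psi\|,
$$
the domain $\Dc$ is a separable Hilbert space. The operators $H(P): \Dc \to \Fc$ are bounded and depend continuously on $P$.

The following {\bf finite-boost identity} replaces the Feynman--Hellmann formula.

\begin{lem} \label{lem:boost}
If $H(P)\psi=\lambda\psi$ and $H(Q)\varphi=\mu\varphi$, then
\be \label{eq:boost}
(\lambda-\mu)\langle \varphi,\psi\rangle = (P-Q) \cdot \big\langle \varphi, \big(\tfrac12(P+Q)-P_f\big)\psi \big\rangle .
\ee
\end{lem}

\begin{proof}
By self-adjointness, the left side equals $\langle \varphi, (H(P)-H(Q))\psi\rangle$. The field energy and the interaction cancel in this difference, and what remains is $(P-Q)\cdot(\frac12(P+Q)-P_f)$.
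\end{proof}

Fix a normalized eigenvector $\psi_0$ of $H(P_0)$, and let $v=v(P_0,\psi_0)$. For $0<\gamma<1$, let $U$ be the set of all $P$ with $|P-P_0| \leq \gamma$ for which $H(P)$ has an eigenvector $\psi_P$ with
$$
\|\psi_P-\psi_0\|_\Dc \leq \gamma .
$$
For each $P \in U$ we choose one such $\psi_P$, not necessarily normalized, and call its eigenvalue $\lambda(P)$. The choice need not be measurable.

\begin{lem} \label{lem:lip}
Let $\delta>0$. If $\gamma$ is small enough, then $U$ is compact, and all $P,Q \in U$ satisfy $|\langle \psi_Q,\psi_P\rangle| \geq \frac12$ and
\be \label{eq:lip}
|\lambda(P)-\lambda(Q)-v\cdot(P-Q)| \leq \delta |P-Q| .
\ee
\end{lem}

\begin{proof}
The two expressions
$$
\langle \varphi,\psi\rangle \quad \mbox{and} \quad \frac{\langle \varphi, (\frac12(P+Q)-P_f)\psi\rangle}{\langle \varphi,\psi\rangle}
$$
are continuous functions of $(P,Q,\varphi,\psi) \in \R^{2d} \times \Dc^2$ near $(P_0,P_0,\psi_0,\psi_0)$. At that point they equal $1$ and $v$, respectively. Both inequalities thus follow from \eqref{eq:boost} when $\gamma$ is small.

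Now let $P_n \in U$ converge to $P$. By \eqref{eq:lip}, the numbers $\lambda(P_n)$ converge to some $\mu$. Along a subsequence, $\psi_{P_n}$ converges weakly in $\Dc$ to some $\psi$ with $\|\psi-\psi_0\|_\Dc \leq \gamma<1$. Hence $\psi \neq 0$. Passing to the weak limit gives $H(P)\psi=\mu\psi$, and so $P \in U$.
\end{proof}

The energy mismatch for the emission of a boson with momentum $P-Q$ is
$$
\Phi(P,Q) = \lambda(Q) + \omega(P-Q) - \lambda(P).
$$
For $r,\eps>0$, we define the compact set of almost resonant pairs
$$
\Zc(r,\eps) = \big\{ (P,Q) \in U \times U : \ r/2 \leq |P-Q| \leq 2r, \ |\Phi(P,Q)| \leq \eps \big\}.
$$

\begin{prop} \label{prop:few}
In the situation of Lemma \ref{lem:lip}, let $0<r<r_0/2$. Then there is a constant $C_r$ such that $|\Zc(r,\eps)| \leq C_r \eps^2$ for all $\eps>0$.
\end{prop}

\begin{proof}
Fix $P \in U$. By the pull-through formula in Lemma \ref{lem:pull}, there is a null set of $k$ outside of which
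$$
\big\langle (H(P-k)+\omega(k)-\lambda(P))\varphi, a(k)\psi_P \big\rangle = -\rho(k) \langle \varphi,\psi_P\rangle \quad \mbox{for all $\varphi \in \Dc$}.
$$
If $Q=P-k$ belongs to $U$, we may take $\varphi=\psi_Q$. Since $\|\psi_Q\| \leq 2$ and $|\langle \psi_Q,\psi_P\rangle| \geq \frac12$, we obtain
$$
|\rho(P-Q)| \leq 4 \, |\Phi(P,Q)| \, \|a(P-Q)\psi_P\| \quad \mbox{for almost every $Q \in U$}.
$$
Consequently,
$$
\int_{\{Q \in U : \, |\Phi(P,Q)| \leq \eps\}} (\omega|\rho|^2)(P-Q)\,dQ \leq 16\eps^2 \|H_f^{1/2}\psi_P\|^2 \leq 16 \eps^2 (\|\psi_0\|_\Dc+1)^2 .
$$
By Assumption \ref{assum}, the function $\omega|\rho|^2$ has a positive minimum on $\{r/2 \leq |k| \leq 2r\}$. Integration over $P \in U$ finishes the proof.
\end{proof}

The opposite bound is purely geometric. It is the only place where $d \geq 2$ is used.

\begin{prop} \label{prop:many}
Let $v \in \R^d$ with $|v|>c$. There is $\delta>0$ with the following property. If $U \subset \R^d$ is compact with $|U|>0$, and if $\lambda: U \to \R$ satisfies \eqref{eq:lip}, then
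$$
\liminf_{\eps \to 0} \, \eps^{-1} |\Zc(r,\eps)| > 0
$$
for all sufficiently small $r>0$.
\end{prop}

\begin{proof}
Let $\sigma = \sqrt{|v|^2-c^2}>0$. As $d \geq 2$, we can choose orthonormal coordinates in which $v = \sigma e_1 + c e_2$. We set
$$
\kappa = \frac{\sigma}{64 d |v|}, \qquad \delta = \frac{\sigma\kappa}{32}.
$$
The function $\lambda(P)-v\cdot P$ is $\delta$-Lipschitz on $U$. We extend it to $\R^d$ with the same Lipschitz constant, so that $\Phi$ is defined everywhere.

Let $P_*$ be a density point of $U$. For $\ell=\kappa r$, consider the cubes
$$
A = P_* + [-\ell,\ell]^d, \qquad B = A - re_2 .
$$
Both lie within distance $2r$ of $P_*$, and their volume is a fixed multiple of $r^d$. For small $r$, we therefore have
\be \label{eq:density}
|A \setminus U| + |B \setminus U| \leq \tfrac1{12} |A| .
\ee

\subsubsection*{Step 1: The mismatch is almost linear on $A \times B$}
For $(P,Q) \in A \times B$, the vector $k=P-Q$ lies in $re_2+[-2\ell,2\ell]^d$. Thus
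$$
r/2 \leq k_2 \leq |k| \leq 2r, \qquad |k|-k_2 \leq 4d\kappa^2 r, \qquad |k_1|/|k| \leq 4\kappa .
$$
We write $\Phi(P,Q) = \sigma(Q_1-P_1) + S(P,Q)$ with
$$
S(P,Q) = \big[\Omega(|k|)-c|k|\big] + c\big[|k|-k_2\big] + \big[\lambda(Q)-\lambda(P)+v\cdot k\big].
$$
The first term is $o(r)$. Each of the other two is at most $\sigma\ell/16$ in modulus. For small $r$, this gives
\be \label{eq:Ssup}
|S| \leq \sigma\ell/4 \quad \mbox{on $A \times B$}.
\ee
For small $r$ we also have $\Omega'(|k|) \leq |v|$, and hence $|\pt_1\omega(k)| \leq 4\kappa|v| \leq \sigma/16$. So $S$ is Lipschitz in $P_1$ and in $Q_1$ with constant at most $\sigma/16+\delta \leq \sigma/2$. It follows that, on $A \times B$, the difference quotients of $\Phi$ in $Q_1$ lie in $[\sigma/2,3\sigma/2]$, and those in $P_1$ lie in $[-3\sigma/2,-\sigma/2]$.

\subsubsection*{Step 2: Counting}
Let $0<\eps \leq 3\sigma\ell/8$, and put
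$$
Y = \{(P,Q) \in A \times B : |\Phi(P,Q)| \leq \eps\}, \qquad L = \frac{\eps}{\sigma}(2\ell)^{d-1}.
$$
By Step 1, the set $Y$ meets every line in the $P_1$-direction or the $Q_1$-direction in an interval of length at most $4\eps/\sigma$. Hence every section of $Y$ with $P$ fixed, or with $Q$ fixed, has measure at most $4L$.

Next, suppose that $P \in A$ satisfies $|P_1-P_{*,1}| \leq \ell/2$. These points fill half of $A$. Take any line parallel to $e_1$ that meets $B$. By \eqref{eq:Ssup}, the function $\Phi(P,\cdot)$ has a zero on this line with $|Q_1-P_1| \leq \ell/4$. The segment of half-length $2\eps/(3\sigma) \leq \ell/4$ around the zero stays in $B$, and $|\Phi| \leq \eps$ on it. The section of $Y$ at $P$ thus has measure at least $\frac43 L$. This shows that $|Y| \geq \frac23 L|A|$.

We now discard from $Y$ the pairs with $P \notin U$ or $Q \notin U$. The remaining pairs belong to $\Zc(r,\eps)$. By \eqref{eq:density},
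$$
|\Zc(r,\eps)| \geq \tfrac23 L|A| - 4L\big(|A\setminus U|+|B\setminus U|\big) \geq \tfrac13 L|A| .
$$
Since $L$ is proportional to $\eps$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shell}]
Let $\mathcal{S} \subset \R^d \times \Dc$ consist of all pairs $(P_0,\psi_0)$ such that $\psi_0$ is a normalized eigenvector of $H(P_0)$ with $|v(P_0,\psi_0)|>c$. For such a pair, take $\delta$ from Proposition \ref{prop:many}, and then $\gamma$ and $U$ from Lemma \ref{lem:lip}. If $|U|>0$, then Propositions \ref{prop:few} and \ref{prop:many} contradict each other for small $r$. Hence $|U|=0$.

Since $\R^d \times \Dc$ is a separable metric space, countably many of the open sets
$$
\{(P,\psi) : |P-P_0|<\gamma, \ \|\psi-\psi_0\|_\Dc<\gamma\}
$$
cover $\mathcal{S}$. The projection $\Nc$ of $\mathcal{S}$ to $\R^d$ is contained in the union of the corresponding null sets $U$. This proves the first assertion.

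For the second assertion, choose for each $P \in M$ a normalized eigenvector $\psi_P$ with eigenvalue $\lambda(P)$. For each $j \in \N$, partition $\Dc$ into countably many sets of diameter less than $1/j$. Through $P \mapsto \psi_P$, this induces a countable partition of $M$. Let $M_j(P)$ be the piece containing $P$. Lebesgue's density theorem holds for arbitrary sets, with outer measure. Hence almost every $P \in M$ is a point of outer density one of $M_j(P)$, for all $j$.

Fix such a point $P$ and a unit vector $e$. We can find $Q_j \in M_j(P)\setminus\{P\}$ with $Q_j \to P$ and $(P-Q_j)/|P-Q_j| \to e$. Then $\psi_{Q_j} \to \psi_P$ in $\Dc$. Dividing \eqref{eq:boost} by $|P-Q_j|$ and passing to the limit, we get $e\cdot\nabla\lambda(P) = e \cdot v(P,\psi_P)$. Thus $\nabla\lambda(P)=v(P,\psi_P)$ almost everywhere on $M$, and the first assertion applies.
\end{proof}

\section{Quantum Friction for Arbitrary Initial States}

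We turn to Theorem \ref{thm:friction}, so that now $m \geq 1$.

\subsection{Preliminaries}
Fix a normalized vector $\Psi \in D(H)$ and write $\Psi_s = e^{-isH}\Psi$. Conservation of energy gives
\be \label{eq:energy}
\sup_{s \in \R} \big( \| |p| \Psi_s\| + \|H_f^{1/2}\Psi_s\| \big) < \infty .
\ee
For $T>0$ and $(\xi,\nu) \in \R^d \times \R$, we define
$$
R_T(\xi,\nu) = \int_0^T e^{is\nu} e^{isH} e^{-i\xi\cdot x} \Psi_s \, ds .
$$
Fix $r_1 \in (0,r_0)$, with $r_1<\Omega(r_0)$ if $\omega$ is of type (a), and consider the open set
$$
\Oc = \{ (\xi,\nu) : \ 0<|\xi|<r_1, \ \omega(\xi,0)<\nu<r_1 \}.
$$
Observe that $\omega(\xi,0) = c|\xi|+o(|\xi|)$ as $\xi \to 0$, for both types of $\omega$.

\begin{lem} \label{lem:rad}
For every compact set $K \subset \Oc$, we have
$$
\sup_{T>0} \int_K \|R_T(\xi,\nu)\|^2 \, d\xi \, d\nu < \infty .
$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:duhamel} and \eqref{eq:energy},
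$$
\int \omega(k)|\rho(k)|^2 \, \|R_T(\xi,\omega(k))\|^2\,dk \leq \big( \|H_f^{1/2}\Psi_T\|+\|H_f^{1/2}\Psi\| \big)^2 \leq C
$$
uniformly in $T$. For $(\xi,\nu) \in \Oc$, the equation $\omega(\xi,\eta)=\nu$ has a unique solution $|\eta| \in (0,r_0)$ with $|k|<r_0$ in case (a), and the solution $|\eta|=\nu$ in case (b). At this solution, $\pt\omega/\pt|\eta|$ is positive and continuous. We use polar coordinates in $\eta$ and substitute $\nu$ for $|\eta|$. The left side is then at least $\int_\Oc w \|R_T\|^2 d\xi\,d\nu$, where the weight $w$ is independent of $T$. By Assumption \ref{assum} (iii), it is continuous and positive on $\Oc$.
\end{proof}

We need this bound after localizing on the macroscopic scale. Fix a unit vector $\theta \in \R^d$ and real functions $h \in C_c^\infty(\R)$ and $\chi \in C_c^\infty((0,1))$. For $T \geq 1$, put
$$
h_s = h\Big( \frac{\theta\cdot x-cs}{T} \Big), \qquad W_\xi(s) = \chi(s/T)\, e^{isH} e^{-i\xi\cdot x} h_s \Psi_s ,
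$$
and let $\widehat{W}_\xi(\nu) = (2\pi)^{-1/2}\int_\R e^{is\nu}W_\xi(s)\,ds$. Below, constants may depend on $\Psi$, $h$ and $\chi$, but never on $T$.

\begin{lem} \label{lem:radloc}
For every compact set $K \subset \Oc$, we have
$$
\sup_{T \geq 1} \int_K \|\widehat{W}_\xi(\nu)\|^2 \, d\xi\,d\nu < \infty .
$$
\end{lem}

\begin{proof}
Write $h(y) = \int \alpha(a)e^{iay}da$ and $\chi(y) = \int \beta(b)e^{iby}db$ with Schwartz functions $\alpha$ and $\beta$. Since $W_\xi$ vanishes outside $[0,T]$,
$$
\sqrt{2\pi}\,\widehat{W}_\xi(\nu) = \iint \alpha(a)\beta(b)\, R_T\Big( \xi-\frac{a\theta}{T}, \, \nu+\frac{b-ca}{T} \Big) \,da\,db .
$$
We apply Minkowski's inequality in $L^2(K)$. There is $\gamma>0$ such that, for $|a|+|b| \leq \gamma T$, the shifted copies of $K$ stay in a fixed compact subset of $\Oc$. This region gives a bounded contribution by Lemma \ref{lem:rad}. On the complement we use $\|R_T\| \leq T$, together with the fact that the integral of $|\alpha(a)\beta(b)|$ over it is $O(1/T)$.
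\end{proof}

The next result says that the local velocity in the direction $\theta$ is at most $c$ on average. Let
$$
q_T(s) = \big\langle h_s\Psi_s, (\theta\cdot p-c)\,h_s\Psi_s \big\rangle .
$$
By \eqref{eq:energy}, the quantities $\||p|h_s\Psi_s\|$ and $|q_T(s)|$ are bounded uniformly in $s$ and $T \geq 1$.

\begin{prop} \label{prop:velocity}
We have
$$
\limsup_{T \to \infty} \frac1T \int_0^T \chi(s/T)^2 q_T(s)\,ds \leq 0 .
$$
\end{prop}

\begin{proof}
Multiplication by $e^{-i\xi\cdot x}$ or by $h_s$ preserves $D(H)$. Both commute with the field energy and with the interaction. In particular,
\be \label{eq:boostH}
H - e^{i\xi\cdot x} H e^{-i\xi\cdot x} = \xi\cdot p - \tfrac12|\xi|^2 .
\ee
Moreover, $[h_s,H]\Psi_s = \frac12[h_s,p^2]\Psi_s$ and $(\pt_s h_s)\Psi_s$ are $O(1/T)$ in norm. Hence $W_\xi$ is $C^1$ in $s$, is supported in $[0,T]$, and satisfies
$$
i\pt_s W_\xi(s) = \chi(s/T)\, e^{isH}e^{-i\xi\cdot x} \big( \xi\cdot p-\tfrac12|\xi|^2 \big) h_s\Psi_s + O(1/T)
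$$
uniformly in $s$ and $\xi$. For $|\xi| \leq 1$, Plancherel's theorem now gives the three relations
\begin{align*}
\int \|\widehat{W}_\xi\|^2 d\nu &= \int_0^T \chi(s/T)^2 \|h_s\Psi_s\|^2 ds, \\
\int \nu \|\widehat{W}_\xi\|^2 d\nu &= \int_0^T \chi(s/T)^2 \big\langle h_s\Psi_s, \big(\xi\cdot p-\tfrac12|\xi|^2\big) h_s\Psi_s \big\rangle ds + O(1), \\
\int \nu^2 \|\widehat{W}_\xi\|^2 d\nu &\leq C(T|\xi|^2+1).
\end{align*}

Let $\nu_1=r_1/2$ and $\nu_0(\xi) = \omega(\xi,0)+|\xi|^2$. For small $r>0$, consider $\xi$ in the ball $B_r = \{|\xi-r\theta| \leq r^2\}$. There we have $\nu_0(\xi) = cr+o(r)$ uniformly, and $0<\nu_0(\xi)<\nu_1$. We integrate the elementary inequality
$$
\nu - \nu_0(\xi) \leq \nu_1 \one_{[\nu_0(\xi),\nu_1]}(\nu) + \frac{\nu^2}{\nu_1}, \qquad \nu \in \R,
$$
against $\|\widehat{W}_\xi(\nu)\|^2$. Using the three relations and $\xi = r\theta+O(r^2)$, we find
$$
r\int_0^T \chi(s/T)^2 q_T(s)\,ds \leq o(r)\,T + C + \nu_1 \int_{\nu_0(\xi)}^{\nu_1} \|\widehat{W}_\xi(\nu)\|^2 d\nu ,
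$$
where the term $o(r)$ is independent of $T$ and of $\xi \in B_r$.

For small $r$, the set $\{(\xi,\nu) : \xi \in B_r, \ \nu_0(\xi) \leq \nu \leq \nu_1\}$ is a compact subset of $\Oc$. Averaging over $\xi \in B_r$ and applying Lemma \ref{lem:radloc}, we obtain
$$
\frac1T \int_0^T \chi(s/T)^2 q_T(s)\,ds \leq \frac{o(r)}{r} + \frac{C_r}{T}.
$$
We let first $T \to \infty$ and then $r \to 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:friction}}
By density, we may assume that $\Psi \in D(H)$ and $\|\Psi\|=1$. Choose a real $h \in C_c^\infty((0,\eps/2))$ with $\int h^2=1$, and set $F(y) = \int_{-\infty}^y h^2$. Then $0 \leq F \leq 1$, with $F(0)=0$ and $F=1$ on $[\eps/2,\infty)$.

Let $F_s = F((\theta\cdot x-cs)/T)$. Since $\frac i2[p^2,F_s] = T^{-1}h_s(\theta\cdot p)h_s$, we have
$$
\frac{d}{ds}\langle \Psi_s,F_s\Psi_s\rangle = \frac1T q_T(s).
$$
Integration over $[0,T]$ yields
$$
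\big\| \one_{\{\theta\cdot x \geq (c+\eps/2)T\}}\Psi_T \big\|^2 \leq \big\langle \Psi, F(\theta\cdot x/T)\Psi \big\rangle + \frac1T\int_0^T q_T(s)\,ds .
$$
The first term on the right tends to zero by dominated convergence. Since $q_T$ is uniformly bounded, Proposition \ref{prop:velocity} shows that the upper limit of the second term is at most $C\int_0^1|1-\chi^2|$, with $C$ independent of $\chi$. This can be made arbitrarily small. Hence the left side tends to zero for every unit vector $\theta$.

Finally, the set $\{|y| \geq c+\eps\} \subset \R^d$ is covered by finitely many half-spaces of the form $\{\theta\cdot y \geq c+\eps/2\}$. This proves Theorem \ref{thm:friction}. \hfill $\qed$

\appendix

\section{Some Technical Results}

The two formulas below are standard; see, e.g., \cite{Fr} for the first. We prove them in the exact form used above.

For $\psi \in D(H_f^{1/2})$, the vector $a(k)\psi \in \Fc$ is defined for almost every $k$, and
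$$
\int \omega(k)\|a(k)\psi\|^2\,dk = \|H_f^{1/2}\psi\|^2 .
$$
Let $\mathcal{C} \subset \Fc$ be the space of finite-particle vectors whose components are bounded and compactly supported. It is dense in $\Dc$. By a {\em test function} we mean a bounded measurable $f$ with compact support in $\{\omega>0\}$.

\begin{lem} \label{lem:pull}
Let $m=0$ and $H(P)\psi=\lambda\psi$. Then, for all $k$ outside a null set and all $\varphi \in \Dc$,
$$
\big\langle (H(P-k)+\omega(k)-\lambda)\varphi, a(k)\psi \big\rangle = -\rho(k)\langle \varphi,\psi\rangle .
$$
\end{lem}

\begin{proof}
Let $\varphi \in \mathcal{C}$ and let $f$ be a test function. Then $a^*(f)\varphi \in \mathcal{C}$. Creating a boson of momentum $k$ shifts $P_f$ by $k$ and $H_f$ by $\omega(k)$. Furthermore, $[\phi(\rho),a^*(f)] = \langle \rho,f\rangle$ on finite-particle vectors. Therefore
\begin{align*}
0 &= \big\langle (H(P)-\lambda)a^*(f)\varphi,\psi \big\rangle \\
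&= \int \overline{f(k)} \Big( \big\langle (H(P-k)+\omega(k)-\lambda)\varphi, a(k)\psi \big\rangle + \rho(k)\langle\varphi,\psi\rangle \Big) dk .
\end{align*}
Since $f$ is arbitrary, the bracket vanishes almost everywhere. We choose one null set that works for a countable subset of $\mathcal{C}$ which is dense in $\Dc$. For $k$ outside this null set, the bracket is continuous in $\varphi \in \Dc$, and the claim follows.
\end{proof}

\begin{lem} \label{lem:duhamel}
Let $\Psi \in D(H)$, $\Psi_s=e^{-isH}\Psi$ and $T>0$. Then, for almost every $k=(\xi,\eta)$,
$$
e^{iT(H+\omega(k))}a(k)\Psi_T - a(k)\Psi = -i\rho(k)\int_0^T e^{is\omega(k)}e^{isH}e^{-i\xi\cdot x}\Psi_s\,ds .
$$
\end{lem}

\begin{proof}
For a test function $f$, the commutation relations give
$$
\langle H\Xi, a(f)\Psi\rangle - \langle a^*(f)\Xi, H\Psi\rangle = -\langle \Xi, a(\omega f)\Psi\rangle - \big\langle \Xi, \langle f,\rho_x\rangle \Psi \big\rangle
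$$
for $\Xi$ and $\Psi$ in the core $C_c^\infty(\R^d)\otimes\mathcal{C}$. The identity extends to $D(H)$, because $a(f)$, $a^*(f)$ and $a(\omega f)$ are $H$-bounded. With $f_s=e^{-is\omega}f$ and $\Xi_s = e^{-isH}\Xi$, it implies
$$
\frac{d}{ds}\langle \Xi_s, a(f_s)\Psi_s\rangle = -i\big\langle \Xi_s, \langle f_s,\rho_x\rangle\Psi_s \big\rangle .
$$
Integrating over $[0,T]$ gives the asserted formula, tested against $f$ and $\Xi$. We conclude by letting $f$ vary, and letting $\Xi$ run through a countable dense set.
\end{proof}

\section{On the Location of the Remaining Mass Shells} \label{app:layer}

Here we prove Theorem \ref{thm:layer}. Abbreviate $v=v(P,\psi)$, $\Delta=\Delta(P)$ and $\langle A\rangle = \langle\psi,A\psi\rangle$. By Theorem \ref{thm:shell}, we have $|v| \leq 1$. Hence both
$$
X = \langle H_f - v\cdot P_f\rangle \quad \mbox{and} \quad V = \big\langle (P-P_f-v)^2 \big\rangle
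$$
are non-negative. Since $\langle P_f\rangle = P-v$, the eigenvalue equation gives
\be \label{eq:lambda}
\lambda = v\cdot P-\tfrac12|v|^2 + \tfrac12 V + X + \langle\phi(\rho)\rangle .
\ee

\subsubsection*{Step 1: The virial identity for dilations}
Virial arguments are also the basis of \cite{DFP}. We justify ours by Weidmann's method \cite{W}. Let $(u_sf)(k) = e^{3s/2}f(e^sk)$, and let $\Gamma_s$ be the second quantization of $u_s$. It preserves $\Dc$, and
$$
H_s := \Gamma_s H(P)\Gamma_s^{-1} = \tfrac12(P-e^sP_f)^2 + e^sH_f + \phi(u_s\rho).
$$
As $H_s\Gamma_s\psi = \lambda\Gamma_s\psi$, we have $\langle \Gamma_s\psi,(H_s-H(P))\psi\rangle=0$.

Now $u_s\rho-\rho = \int_0^s u_t\tilde\rho\,dt$. Thus $(u_s\rho-\rho)/s \to \tilde\rho$ in $L^2((1+|k|^{-1})dk)$ as $s \to 0$. It follows that
$$
s^{-1}(H_s-H(P))\psi \to \big( H_f-(P-P_f)\cdot P_f+\phi(\tilde\rho) \big)\psi \quad \mbox{in $\Fc$}.
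$$
Since $\Gamma_s\psi \to \psi$, the limit is orthogonal to $\psi$. Using $\langle (P-P_f)\cdot P_f\rangle = v\cdot\langle P_f\rangle - V$, we arrive at
\be \label{eq:virial}
X+V = -\langle\phi(\tilde\rho)\rangle .
\ee

\subsubsection*{Step 2: The upper bound}
Let $\tau = G/(G+|P|) \in (0,1]$, so that $\tau|P| \leq G \leq \Delta$. For $|u| \leq 1$, put $\omega_u(k) = (1+\tau)|k|-u\cdot k$. The functions $f \in \{\rho,\tilde\rho\}$ are radial. Hence
\be \label{eq:log}
\int \frac{|f|^2}{\omega_u}\,dk \leq G\int_0^1 \frac{(1+\tau)\,dt}{(1+\tau)^2-|u|^2t^2} \leq \frac G2\log\Big(1+\frac2\tau\Big) = \frac\Delta2 .
\ee
Moreover, $\langle H_f\rangle = X+v\cdot(P-v) \leq X+|P|$. This gives
$$
\langle \dG(\omega_v)\rangle = X+\tau\langle H_f\rangle \leq 2X+\Delta .
$$
By the Cauchy--Schwarz inequality and \eqref{eq:log},
$$
|\langle\phi(f)\rangle| \leq 2\Big(\frac\Delta2\Big)^{1/2}(2X+\Delta)^{1/2} \leq \frac X2+\frac94\Delta .
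$$
Inserting this into \eqref{eq:virial} yields $X+2V \leq \frac92\Delta$. Then \eqref{eq:lambda} gives
$$
\lambda \leq v\cdot P-\tfrac12|v|^2+9\Delta .
$$
The function $u \mapsto u\cdot P-\frac12|u|^2$ has Hessian $-\mathrm{Id}$. On the closed unit ball it attains its maximum $E_0(P)$ at $u=\nabla E_0(P)$. As $|v| \leq 1$, we conclude that
$$
v\cdot P-\tfrac12|v|^2 \leq E_0(P)-\tfrac12|v-\nabla E_0(P)|^2 .
$$
This proves the upper bound for $\lambda$.

\subsubsection*{Step 3: The lower bound}
Let $u=\nabla E_0(P)$ and $u'=u/(1+\tau)$. We use the operator inequality $\frac12(P-P_f)^2 \geq u'\cdot(P-P_f)-\frac12|u'|^2$. We also use the standard bound $\dG(w)+\phi(\rho) \geq -\int|\rho|^2/w$, with $w = |k|-u'\cdot k = \omega_u/(1+\tau)$. Together with \eqref{eq:log}, they give
$$
H(P) \geq u'\cdot P-\tfrac12|u'|^2-(1+\tau)\frac\Delta2 \geq E_0(P)-\tau|P|-\Delta \geq E_0(P)-2\Delta .
$$
Theorem \ref{thm:layer} follows. \hfill $\qed$

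\end{document}
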